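# A short proof of the ergodicity criteria for time-changed stable processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** T. Wang characterized exponential and strong ergodicity of the solution of $dY_t=\sigma(Y_{t-})\,dX_t$, where $X$ is symmetric $\alpha$-stable with $1<\alpha<2$, and gave explicit convergence rates. We give a short proof of both theorems, with the same constants. It uses one Plancherel computation, one truncation and one linear recursion. It needs no killed processes, hitting times or quoted Green function formulas. It also shows that the rate of strong ergodicity equals the spectral gap.

## 1. Results

Fix $\alpha\in(1,2)$ and put
$$\beta=\alpha-1,\qquad \omega=-\frac1{\Gamma(\alpha)\cos(\pi\alpha/2)} .$$
Let $\sigma:\mathbb R\to(0,\infty)$ be continuous, and assume that $\mu(dx)=\sigma(x)^{-\alpha}dx$ is finite. Write $m=\mu/\mu(\mathbb R)$, and let $\|\cdot\|$ be the norm of $L^2(\mu)$.

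Let $Y$ be the time-changed stable process with generator $L=-\sigma^\alpha(-\Delta)^{\alpha/2}$ and transition function $P_t$. Its Dirichlet form on $L^2(\mu)$ is
$$\mathcal E(f,g)=\frac{C_\alpha}2\iint\frac{(f(x)-f(y))(g(x)-g(y))}{|x-y|^{1+\alpha}}\,dx\,dy,\qquad \mathcal F=\{f\in L^2(\mu):\mathcal E(f,f)<\infty\},$$
where $C_\alpha$ is determined by $C_\alpha\int_{\mathbb R}(1-\cos\xi h)|h|^{-1-\alpha}dh=|\xi|^\alpha$. Write $\mathcal E(f)=\mathcal E(f,f)$ and $\mathcal E_1(f)=\mathcal E(f)+\|f\|^2$.

The spectral gap
$$\lambda_1=\inf\left\{\frac{\mathcal E(f)}{\|f-m(f)\|^2}: f\in\mathcal F\text{ nonconstant}\right\}$$
is the best constant in $\|P_tf-m(f)\|\le e^{-\lambda_1t}\|f-m(f)\|$. The process is *exponentially ergodic* if $\lambda_1>0$. (We use $\mu$ rather than $m$ in Rayleigh quotients, since this is the normalization that matches $L$.)

The process is *strongly ergodic* if
$$D(t):=\sup_{x\in\mathbb R}\|P_t(x,\cdot)-m\|_{\rm Var}=\sup_{x\in\mathbb R}\,\sup_{|f|\le1}|P_tf(x)-m(f)|$$
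decays exponentially. The rate is $\kappa=-\lim_{t\to\infty}t^{-1}\log D(t)$. Note that $D\le2$ and that $D$ is nonincreasing. Finally, put
$$\delta=\sup_{r>0}r^\beta\mu(|y|\ge r),\qquad I=\int|y|^\beta\,\mu(dy).$$

**Theorem 1.** *$Y$ is exponentially ergodic if and only if $\delta<\infty$. In that case $\lambda_1\ge 1/(4\omega\delta)$.*

**Theorem 2.** *$Y$ is strongly ergodic if and only if $I<\infty$. In that case there is $C<\infty$ with $e^{-\lambda_1t}\le D(t)\le Ce^{-\lambda_1t}$ for all $t\ge0$, and*
$$\kappa=\lambda_1\ge\frac1{\omega I}.$$

Section 5 also recovers the Dirichlet eigenvalue bounds of [1], although we do not need them for these two theorems.

### Previous work

Chen and Wang [2] gave sufficient conditions for both kinds of ergodicity using Lyapunov functions. Mao and Wang [3] proved that $I<\infty$ implies $\kappa\ge1/(\omega I)$. Theorem 1 and the necessity of $I<\infty$ are due to T. Wang [1]. The later papers [4, 5] extend the Green function method of [1] to other Lévy processes and other functional inequalities. I know of no other proof of the two criteria.

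### What is new

The contribution is the proof. Each of the four implications gets a direct argument.

| Implication | Proof in [1] | Proof here |
|---|---|---|
| $\delta<\infty\Rightarrow\lambda_1\ge1/(4\omega\delta)$ | Green function of $\mathbb R\setminus\{0\}$, Shiozawa–Takeda variational formula, exhaustion by bounded domains, Chen's II-operator | Apply a Hölder estimate to $(f\wedge t)^2$ and integrate in $t$ |
| $\lambda_1>0\Rightarrow\delta<\infty$ | Green function of $[-1,1]^c$ and its asymptotics, comparison with a Dirichlet eigenvalue | Rescale one bump function |
| $I<\infty\Rightarrow\kappa\ge1/(\omega I)$ | Mean hitting times and the main theorem of [3] | Identity (8) and a linear recursion |
| Strong ergodicity $\Rightarrow I<\infty$ | A hitting time criterion and the Green function of $[-1,1]^c$ | Identity (8) and Fatou's lemma |

The two-sided estimate of $D(t)$, and hence $\kappa=\lambda_1$, is a by-product that sharpens Theorem 3 of [1].

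Several ideas are borrowed. The kernel $K$ below is the Green function of $\mathbb R\setminus\{0\}$ that appears in [1, 3], but we never need this interpretation. Truncation is Maz'ya's method [8]. The computation in Section 3 directly proves a case of the capacitary inequality with constant 4, which is known for general Dirichlet forms [9, 10]. Combining $L^2$ decay on a compact set with fast return to that set is the strategy of [3], where it gives $\kappa=\lambda_1$ for several classes of processes. None of these results is used below.

### Standard facts

Besides textbook analysis, Theorems 1 and 2 use two facts that link the process to its form.

**(F1)** $Y$ is a conservative $\mu$-symmetric Hunt process with Dirichlet form $(\mathcal E,\mathcal F)$, and $C_c^\infty(\mathbb R)$ is $\mathcal E_1$-dense in $\mathcal F$. See [2, Section 1]. This is also the starting point of [1].

**(F2)** For bounded Borel $f$ and $t>0$, the function $P_tf$ is quasi-continuous [6, Theorem 4.2.3]. That is, it becomes continuous after removing an open set $U$ of arbitrarily small capacity, where
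$$\operatorname{Cap}(U)=\inf\{\mathcal E_1(g):g\in\mathcal F,\ g\ge1\text{ a.e. on }U\}.$$

Fact (F2) serves only to pass from almost every starting point to every starting point.

## 2. A reproducing kernel

Define
$$K_x(y)=\frac\omega2\left(|x|^\beta+|y|^\beta-|x-y|^\beta\right).$$
Since $0<\beta<1$, the function $r\mapsto r^\beta$ is subadditive and its derivative tends to $0$ at infinity. Hence
$$0\le K_x(y)\le\omega\,(|x|\wedge|y|)^\beta,\qquad \lim_{x\to\infty}K_x(y)=\frac\omega2|y|^\beta. \tag{1}$$

**Lemma.** *Every $f\in\mathcal F$ has a continuous version, which we always use. Moreover $K_x\in\mathcal F$, and for all $x\in\mathbb R$ and $R>0$,*
$$f(x)-f(0)=\mathcal E(f,K_x), \tag{2}$$
$$|f(x)-f(0)|^2\le\omega|x|^\beta\,\mathcal E(f), \tag{3}$$
$$\sup_{[-R,R]}|f|\le c_R\,\mathcal E_1(f)^{1/2}, \tag{4}$$
*where $c_R<\infty$ does not depend on $f$.*

*Proof.* We use the classical integral
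$$\int_{\mathbb R}(1-\cos\xi x)\,|\xi|^{-\alpha}d\xi=\pi\omega|x|^\beta. \tag{5}$$
For $\varphi\in L^2(|\xi|^\alpha d\xi)$ with $\varphi(-\xi)=\overline{\varphi(\xi)}$, define the real function
$$u_\varphi(y)=\frac1{2\pi}\int(e^{i\xi y}-1)\varphi(\xi)\,d\xi .$$
The integral converges absolutely by Cauchy–Schwarz and (5). The increment $u_\varphi(\cdot+h)-u_\varphi$ is the inverse Fourier transform of $(e^{i\xi h}-1)\varphi\in L^1\cap L^2$. So Plancherel's theorem and the definition of $C_\alpha$ give
$$\mathcal E(u_\varphi,u_\psi)=\frac1{2\pi}\int|\xi|^\alpha\varphi\,\overline\psi\,d\xi. \tag{6}$$

Take $\psi(\xi)=(e^{-i\xi x}-1)|\xi|^{-\alpha}$. Expanding the product and using (5) shows that $u_\psi=K_x$. Thus $K_x$ has finite energy. It is bounded by (1), so $K_x\in\mathcal F$. With this $\psi$, formula (6) reads
$$\mathcal E(u_\varphi,K_x)=u_\varphi(x).$$
The choice $\varphi=\psi$ gives $\mathcal E(K_x)=\omega|x|^\beta$. For $f\in C_c^\infty(\mathbb R)$ we have $f-f(0)=u_{\hat f}$. This gives (2), and (3) follows by Cauchy–Schwarz.

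By (3), $|f(x)|\le|f(y)|+2(\omega R^\beta\mathcal E(f))^{1/2}$ for $x,y\in[-R,R]$. Averaging over $y\in[-R,R]$ with respect to $\mu$ gives (4).

Finally, approximate any $f\in\mathcal F$ by test functions as in (F1). By (4) they converge locally uniformly, and (2)–(4) pass to the limit. ∎

## 3. Proof of Theorem 1

**Sufficiency.** Let $\delta<\infty$. We prove the Hardy inequality
$$\|f-f(0)\|^2\le4\omega\delta\,\mathcal E(f),\qquad f\in\mathcal F. \tag{7}$$
This suffices, because $\|f-m(f)\|\le\|f-f(0)\|$. Replacing $f$ by $|f-f(0)|$ does not increase the energy, so we may assume that $f\ge0$ and $f(0)=0$.

For $t>0$ put $f_t=(f\wedge t)^2$. It belongs to $\mathcal F$, being a bounded Lipschitz function of $f$. If the closed set $\{f\ge t\}$ is nonempty, let $x\ne0$ be a point of it nearest to the origin. Applying (3) to $f_t$ gives $t^4\le\omega|x|^\beta\mathcal E(f_t)$. Therefore
$$\mu(f\ge t)\le\mu(|y|\ge|x|)\le\delta|x|^{-\beta}\le\omega\delta\,t^{-4}\mathcal E(f_t).$$
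The resulting bound is trivial when the set is empty. Hence
$$\|f\|^2=\int_0^\infty2t\,\mu(f\ge t)\,dt\le\omega\delta\int_0^\infty\mathcal E(f_t)\,\frac{2\,dt}{t^3}.$$

For $0\le b\le a$, Cauchy–Schwarz gives
$$\big((a\wedge t)^2-(b\wedge t)^2\big)^2=\Big(\int_b^a2s\,\mathbf 1_{s<t}\,ds\Big)^2\le(a-b)\int_b^a4s^2\,\mathbf 1_{s<t}\,ds .$$
Since $\int_s^\infty2t^{-3}dt=s^{-2}$, the integral of the right side against $2t^{-3}dt$ equals $4(a-b)^2$. Take $\{a,b\}=\{f(y),f(z)\}$ and integrate against $\frac12C_\alpha|y-z|^{-1-\alpha}\,dy\,dz$. By Tonelli's theorem,
$$\int_0^\infty\mathcal E(f_t)\,\frac{2\,dt}{t^3}\le4\,\mathcal E(f).$$
This proves (7).

**Necessity.** Let $\lambda_1>0$. Fix $g\in C_c^\infty((-1,1))$ with $g=1$ on $J=[-\frac12,\frac12]$. For $r\ge1$, the function $g_r=g(\cdot/r)$ equals $1$ on $J$ and $0$ on $\{|y|\ge r\}$. Thus
$$\|g_r-m(g_r)\|^2=\frac1{2\mu(\mathbb R)}\iint(g_r(x)-g_r(y))^2\,\mu(dx)\,\mu(dy)\ge m(J)\,\mu(|y|\ge r).$$
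By scaling, $\mathcal E(g_r)=r^{-\beta}\mathcal E(g)$. So the definition of $\lambda_1$ gives
$$r^\beta\mu(|y|\ge r)\le\frac{\mathcal E(g)}{\lambda_1\,m(J)},\qquad r\ge1.$$
For $r<1$ the left side is at most $\mu(\mathbb R)$. Hence $\delta<\infty$. ∎

## 4. Proof of Theorem 2

**An identity.** Let $f$ be bounded and Borel. By (4), every open set that meets $[-R,R]$ has capacity at least $c_R^{-2}$. So (F2) says that $P_sf$ is continuous for $s>0$. By dominated convergence, $v=\int_0^tP_sf\,ds$ is continuous too.

As for any strongly continuous semigroup, $v$ lies in the domain of the $L^2$ generator, and $-Lv=f-P_tf$. Thus (2), applied to $v$, gives
$$\int_0^t\big(P_sf(x)-P_sf(0)\big)\,ds=\int K_x\,(f-P_tf)\,d\mu\qquad\text{for every }x\in\mathbb R. \tag{8}$$
In both directions we apply (8) to $\chi_R=\mathbf 1_{\{|y|>R\}}$.

**Necessity.** Let $Y$ be strongly ergodic. Choose $t$ with $D(t)\le\frac14$ and $R$ with $m(\chi_R)\le\frac14$. Then $P_t\chi_R\le\frac12$, so
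$$\chi_R-P_t\chi_R\ge\tfrac12-\mathbf 1_{[-R,R]}.$$
The left side of (8) is at most $t$. Using (1), we obtain
$$t\ge\frac12\int K_x\,d\mu-\omega R^\beta\mu(\mathbb R).$$
Let $x\to\infty$. Fatou's lemma and (1) give $\frac14\omega I\le t+\omega R^\beta\mu(\mathbb R)<\infty$.

**Sufficiency and the rate.** Let $I<\infty$. Integrating (3) gives $\|f-f(0)\|^2\le\omega I\,\mathcal E(f)$ for $f\in\mathcal F$. Hence
$$\lambda:=\lambda_1\ge\frac1{\omega I}.$$

By (8) with $t=1$, the bound (1) and $P_1\chi_R\ge0$,
$$\sup_x\int_0^1P_s\chi_R(x)\,ds\le\int_0^1P_s\chi_R(0)\,ds+\omega\int_{|y|>R}|y|^\beta\,\mu(dy). \tag{9}$$
The right side tends to $0$ as $R\to\infty$, by dominated convergence. Fix $R$ for which it is at most $\frac12e^{-\lambda}$.

Let $|f|\le1$ and $u_t=P_tf-m(f)$. For $t\ge1$, the function $z\mapsto(1+z)e^{-2zt}$ decreases on $[0,\infty)$. So the spectral theorem gives
$$\mathcal E_1(u_t)\le(1+\lambda)e^{-2\lambda t}\mu(\mathbb R).$$
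By (4), $|u_t|\le Ae^{-\lambda t}$ on $[-R,R]$, with $A$ independent of $f$ and of $t\ge1$. Outside $[-R,R]$ we use $|u_t|\le D(t)$.

For integers $n\ge1$ and $0\le s\le1$, it follows that
$$|u_{n+1}|=|P_su_{n+1-s}|\le Ae^{-\lambda n}+D(n)\,P_s\chi_R .$$
Integrate over $s\in[0,1]$, use (9), and take the supremum over $x$ and $f$:
$$D(n+1)\le Ae^{-\lambda n}+\tfrac12e^{-\lambda}D(n).$$
Thus $a_n=e^{\lambda n}D(n)$ satisfies $a_{n+1}\le Ae^\lambda+\frac12a_n$, and so is bounded. Since $D$ is bounded and nonincreasing, $D(t)\le Ce^{-\lambda t}$ for all $t\ge0$. This proves strong ergodicity with the rate claimed in [1].

For the matching lower bound, note that the symmetric operator $f\mapsto P_tf-m(f)$ has norm at most $D(t)$ on $L^\infty(\mu)$. The same bound holds on $L^1(\mu)$ by duality, and on $L^2(\mu)$ by interpolation. Its norm on $L^2(\mu)$ is $e^{-\lambda t}$. Hence $e^{-\lambda t}\le D(t)$, and $\kappa=\lambda_1$. ∎

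## 5. The Dirichlet eigenvalue bounds

For completeness we prove the remaining theorem of [1]. For open $B\subset\mathbb R$, let
$$\lambda_0(B)=\inf\{\mathcal E(f):f\in\mathcal F,\ \|f\|=1,\ f=0\text{ on }B^c\}.$$
Put $\delta_\pm=\sup_{r>0}r^\beta\mu(\pm y\ge r)$, and read $1/\infty$ as $0$.

**Theorem 3.** *We have*
$$\frac1{4\omega\delta}\le\lambda_0(\mathbb R\setminus\{0\})\le\frac4{\omega\max(\delta_+,\delta_-)},\qquad \lambda_0((0,\infty))\ge\frac{\beta\,\Gamma(\alpha/2)^2}{4\delta_+}.$$

The upper bound implies the bound $\frac2\omega(\delta_+^{-1}+\delta_-^{-1})$ stated in [1, Theorem 2].

*Proof.* The first inequality is (7).

For the second, test with $K_x$, where $x>0$. It vanishes at $0$, has energy $\omega x^\beta$, and is at least $\frac12\omega x^\beta$ on $[x,\infty)$. Hence
$$\lambda_0(\mathbb R\setminus\{0\})\le\frac4{\omega x^\beta\mu([x,\infty))}.$$
Optimize over $x>0$, and argue symmetrically for $x<0$.

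For the third, it suffices to prove that every $f\in\mathcal F$ vanishing on $(-\infty,0]$ satisfies
$$f(x)^2\le\frac{x^\beta}{\beta\,\Gamma(\alpha/2)^2}\,\mathcal E(f),\qquad x>0. \tag{10}$$
Indeed, the proof of (7) then applies verbatim to such $f$, with (10) in place of (3) and $\delta_+$ in place of $\delta$.

By the standard theorem on cores of a Dirichlet form restricted to an open set [7, Theorem 3.3.9], $C_c^\infty((0,\infty))$ is $\mathcal E_1$-dense among these functions. In view of (4), we may therefore assume that $f\in C_c^\infty((0,\infty))$.

Fix $\varepsilon>0$ and put $a=\alpha/2$. For $b>0$, the function
$$p_b(y)=\frac{y^{b-1}e^{-\varepsilon y}}{\Gamma(b)}\,\mathbf 1_{y>0}$$
has Fourier transform $(\varepsilon+i\xi)^{-b}$. So $g=p_{1-a}*(f'+\varepsilon f)$ vanishes on $(-\infty,0]$, has transform $(\varepsilon+i\xi)^a\hat f$, and satisfies $f=p_a*g$. By Cauchy–Schwarz and Plancherel,
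$$f(x)^2\le\int_0^xp_a(y)^2\,dy\int_{\mathbb R}g(y)^2\,dy\le\frac{x^\beta}{\beta\,\Gamma(a)^2}\cdot\frac1{2\pi}\int(\varepsilon^2+\xi^2)^a|\hat f(\xi)|^2\,d\xi .$$
Letting $\varepsilon\downarrow0$ and using (6) gives (10). ∎
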